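\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.8in,bottom=0.8in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmdef}[theorem]{Theorem/Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathfrak M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bH}{\mathbf H}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
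\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fB}{\mathfrak B}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Relative $DT_4$ invariants without admissibility]{Relative Donaldson-Thomas invariants of 4-folds\\ without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a projective 4-fold $X$ with a smooth anti-canonical divisor $Y$, Cao and Leung defined relative $DT_4$ virtual cycles for moduli spaces of bundles which stay stable on $Y$, under a rigidity or smoothness assumption. We remove these hypotheses. For stable sheaves of any rank, we resolve the restriction map by a moduli space of complete collineations and show that this space is a shifted Lagrangian. Its virtual cycle gives invariants in the Donaldson-Thomas cohomology of $Y$.
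\end{abstract}

\section{Introduction}
The $DT_3$ invariants of Thomas \cite{th} count stable sheaves on Calabi-Yau 3-folds. They were refined in \cite{bbdjs}, \cite{kl} to the hypercohomology of a perverse sheaf $\cP$ on the moduli space. On Calabi-Yau 4-folds, virtual cycles were constructed by Cao-Leung \cite{cl0} in special cases, and by Borisov-Joyce \cite{bj} and Oh-Thomas \cite{ot1} in general. Relative $DT_4$ theory should connect the two, by attaching classes in the $DT_3$ cohomology of $Y$ to a 4-fold with anti-canonical divisor $Y$.

Let $X$ be a smooth complex projective 4-fold and $Y\in|K_X^{-1}|$ a smooth divisor. We take $Y$ connected, and treat the general case in Remark \ref{disconnected}. Fix a Chern character $c$ and arbitrary polarizations of $X$ and of $Y$. Let $\M_X$ and $\M_Y$ be the moduli schemes of Gieseker stable sheaves with Chern characters $c$ and $c|_Y$. They are quasi-projective, and are projective if there are no strictly semi-stable sheaves. Restriction is a morphism to $\M_Y$ only on the open subset
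\[\M_X^\circ=\{E\in\M_X:\ \text{the derived restriction } E|_Y \text{ is a stable sheaf}\}.\]
In \cite{cl}, $\M_X$ is called \emph{admissible} if all semi-stable sheaves of class $c$ are slope stable bundles and $\M_X^\circ=\M_X$. The main theorem of \cite{cl} gives a relative virtual cycle for admissible $\M_X$ in three cases.

\textbf{Case I}. All restrictions $E|_Y$ are rigid.

\textbf{Case II}. Both moduli spaces are smooth and restriction is surjective.

\textbf{Case III}. Both moduli spaces are smooth and restriction is injective.

The cycle has $\ZZ_2$ coefficients, and is integral in the presence of a relative orientation.

There are two obstacles to a general theory. The first is that $\M_Y$ may be singular. Here one needs the classes predicted by Joyce's conjecture \cite{js}, \cite{ab}. Versions for global critical loci are constructed in \cite{czz}, \cite{co}, and a proof of the conjecture has been announced by Khan-Kinjo-Park-Safronov (see \cite{co}, \cite{liu}). The second obstacle is that restriction does not preserve stability. For Hilbert schemes this is repaired by Li-Wu's expanded degenerations \cite{lw}. That is the setting of Cao-Zhao-Zhou \cite{czz}, who assume that the Hilbert scheme of $Y$ is a global critical locus, and of Liu \cite{liu}, whose curve counts rely on the announced result and who leaves higher rank open.

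Our first result removes the second obstacle in every rank.

\begin{theorem}\label{thmA}
There is a canonical scheme $\M_{X,Y}$ with a projective morphism
\[(\epsilon,r):\M_{X,Y}\to\M_X\times\M_Y\]
such that

(1) $\epsilon$ is an isomorphism over $\M_X^\circ$, and $r$ is the restriction map there;

(2) up to a $\Gm$-gerbe, $r$ is the classical truncation of a Lagrangian morphism to the $(-1)$-shifted symplectic stack of stable sheaves on $Y$.
\end{theorem}

In positive rank, a point of $\M_{X,Y}$ consists of $E\in\M_X$, $F\in\M_Y$ and a \emph{complete collineation} from $E|_Y$ to $F$. The latter is described by non-zero maps
\[\delta_1:E|_Y\to F,\qquad \delta_2:\ker\delta_1\to\coker\delta_1,\qquad \delta_3:\ker\delta_2\to\coker\delta_2,\quad\ldots,\]
each taken up to a scalar, of which the last is an isomorphism. In rank zero, we first replace the complex $E|_Y$ by a sheaf, using a similar device.

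\begin{thmdef}\label{thmB}
Put $n=1-\chi(E,E)$. With no assumption on $\M_X$ or $\M_Y$, there is a canonical \emph{relative $DT_4$ virtual cycle}
\[[\M_{X,Y}]^{vir}\in\mathbb H^{-n}(\M_{X,Y},r^!\cP)\]
with $\ZZ_2$ coefficients. If $r$ has a relative orientation (Definition \ref{ori}), the cycle is defined over $\ZZ$, uniquely up to a sign on each connected component. Furthermore:

(1) If $\M_X$ is projective, every $\tau\in H^*(\M_X)$ has a \emph{relative $DT_4$ invariant}
\[v(\tau)=r_*\big(\epsilon^*\tau\cup[\M_{X,Y}]^{vir}\big)\in\mathbb H^*(\M_Y,\cP).\]

(2) If $\M_Y$ is smooth of dimension $m$ along the image of $r$, the cycle is a class in $H^{BM}_{n+m}(\M_{X,Y})$.

(3) If $\M_X$ is admissible, then $\M_{X,Y}=\M_X$. The cycle equals that of \cite{cl} in \textbf{Cases II, III}, and equals it after inverting $2$ in the oriented \textbf{Case I}.
\end{thmdef}

In (2) and (3), $\cP$ is formed with the natural square root $\det\Omega_{\M_Y}$. Taking for $\tau$ a product of $\mu$-classes extends the invariants of \cite{cl}.

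Several ideas come from elsewhere. Complete collineations of vector spaces were realized as stable maps by Thaddeus \cite{tha}. Our use of them is modelled on Drinfeld's compactification of the diagonal of $\mathrm{Bun}_G$ (see \cite{sch}), and the triples $(E,F,\delta_1)$ are the framed modules of Huybrechts-Lehn \cite{hl}. Lemma \ref{absolute} uses Park's moment maps \cite{park}. The step from Theorem \ref{thmA} to Theorem \ref{thmB} is a case of the existence part of Joyce's conjecture. We claim no priority for that step, but we prove it, so that our results are unconditional.

We do not prove deformation invariance or a gluing formula. Example \ref{nogluing} shows that in higher rank no general gluing formula can involve only the stable sheaves on $Y$.

\section{Background from DT theory}

\subsection{Facts on shifted Lagrangians}
Derived stacks are written in bold, and $t_0$ is the classical truncation. The stack $\bP$ of perfect complexes on $Y$ is $(-1)$-shifted symplectic \cite{ptvv}. Let $\bM_X$ and $\bM_Y\subset\bP$ be the derived stacks of stable sheaves. Their truncations are $\Gm$-gerbes over $\M_X$ and $\M_Y$. A Lagrangian $\bL\to\bM$ in a $(-1)$-shifted symplectic stack comes with an isomorphism $\theta:\LL_{\bL/\bM}\cong\mathbb T_{\bL}[2]$.

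By Calaque \cite{cal}, restriction of perfect complexes to an anti-canonical divisor is Lagrangian, with $\theta$ given by Serre duality, and Lagrangian correspondences compose. The same holds relative to a base for flat projective families with normal crossing fibres \cite{chs}, \cite{czz}. We also need two local structure theorems.

\begin{theorem}[{\cite[Theorem 2.10]{bbbj}}]\label{darboux}
There are finitely many derived affine schemes $\mathbf U$, smooth over $\bM_Y$, whose truncations form an \'etale cover of $\M_Y$, with the following property. Each $\mathbf U$ is a Lagrangian correspondence from $\bM_Y$ to the derived critical locus of a function $\Phi$ on a smooth scheme $U_0$, and $t_0\mathbf U=\mathrm{Crit}(\Phi)$.
\end{theorem}

\begin{theorem}[{\cite[Example 3.6, Theorem 3.7]{js}}]\label{nbhd}
A Lagrangian derived scheme $\bL\to\mathbf{Crit}(\Phi)$ is locally given by a smooth morphism $V\to U_0$, an orthogonal bundle $(B,\langle\,,\rangle)$ on $V$ and a section $s$ with $\frac12\langle s,s\rangle=\Phi$. Here $t_0\bL$ is the zero scheme of $s$, and on it
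\[\LL_{\bL}=[T_{V/U_0}\to B\to\Omega_V],\qquad \LL_{\bL/\mathbf{Crit}(\Phi)}=[T_V\to B\to\Omega_{V/U_0}],\]
with differentials $ds$ and its transpose. Both obstruction theories are given by $\langle s,\cdot\rangle$. The natural map between the two complexes is the identity on $B$, and $\theta$ is given by $\langle\,,\rangle$.
\end{theorem}

We have multiplied $\theta$ by a universal non-zero constant to obtain this normalization.

\subsection{Facts on $DT_3$ cohomology}
The functions $\Phi$ define a d-critical structure $\sigma$ on $M=\M_Y$ \cite{joyce}, \cite{bbj}, \cite{bbbj}. Its canonical bundle $K_M$, defined on $M^{red}$, is induced by $\det\LL_{\bM_Y}$. Let $\pi:R\to M$ be smooth of relative dimension $d$. A \emph{critical chart} for $R$ is a manifold $W\supset R$ with a function $f$ such that $R=\mathrm{Crit}(f)$ and $f+I_R^2=\pi^*\sigma$. It determines an isomorphism
\begin{equation}\label{joyceiso}
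(K_W\otimes\det T_\pi)^{\otimes2}\cong\pi^*K_M\quad\text{on }R^{red},
\end{equation}
given at each point by the determinant of $\Hess f$ on $T_W/T_R$. For $\Lambda=\ZZ$ or $\ZZ_2$, its sheaf of vanishing cycles is
\[\mathcal{PV}_{W,f}=\big(R\Gamma_{\{\re f\le0\}}\Lambda_W\big)|_R[\dim W].\]

\begin{theorem}[{\cite[Theorem 6.9]{bbdjs}, \cite[Proposition 4.5]{bbbj}}]\label{perv}
A square root of $K_M$ determines a perverse sheaf $\cP$ on $M$ with isomorphisms
\[\mathcal{PV}_{W,f}\otimes Q_W\cong\pi^*\cP[d]\]
for all critical charts. Here $Q_W$ is the double cover of local square roots of \eqref{joyceiso}. Up to sign, these isomorphisms are compatible with pull-back along submersions $W'\to W$, and with the Thom-Sebastiani isomorphism for adding a non-degenerate quadratic form to $f$.
\end{theorem}

The construction is local and applies equally to analytic charts. For $\Lambda=\ZZ_2$ the signs disappear and no square root is needed.

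\section{Relative moduli spaces for stable sheaves}
We assume $c|_Y\neq0$, since otherwise $\M_Y$ is empty.

\subsection{Complete collineations of sheaves}
A \emph{chain} is a nodal chain $C$ of projective lines with smooth marked points $p_0\ne p_\infty$ on its first and last components. Let $\pr:Y\times C\to Y$ be the projection. For a complex $\cG$ on $Y\times C$, write $\cG_0$ and $\cG_\infty$ for its derived restrictions to $Y\times p_0$ and $Y\times p_\infty$.

\begin{definition}\label{coll}
A \emph{complete collineation} from $\cG_0$ to $\cG_\infty$ is a chain $C$ with a coherent sheaf $\cG$ on $Y\times C$, flat over $C$, such that

(a) $R\pr_*\cG(-p_0-p_\infty)=0$;

(b) $\pr^*\pr_*\cG\to\cG$ is surjective;

(c) $\pr_*\big(\cG|_{Y\times C_i}\otimes\cO_{C_i}(-1)\big)\neq0$ for every component $C_i$.
\end{definition}

These conditions together are open in families of perfect complexes. By (a) we have a map
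\[\delta:\ \cG_0\cong\pr_*\cG(-p_\infty)\longrightarrow\cG_\infty\otimes T^*_{p_\infty}C .\]

\begin{lemma}\label{proj}
Let $G$, $F$ be flat families of non-zero sheaves on $Y$ with the same Chern character, over a scheme $T$ of finite type.

(1) Complete collineations from $G$ to $F$ form a projective $T$-scheme $\Coll(G,F)$.

(2) The map $\delta$ is non-zero at every point. The open subscheme where it is an isomorphism is $\mathrm{Isom}(G,F)/\Gm$, and there $C=\PP^1$ and $\cG\cong F\boxtimes\cO(1)$.

(3) Scalar automorphisms of $G$ and $F$ act trivially on $\Coll(G,F)$. If $T$ is instead a gerbe whose inertia acts on $G$ and $F$ by scalars, $\Coll(G,F)$ descends to a scheme projective over the coarse space of $T$.
\end{lemma}

\begin{proof}
(1) Let $P$ be the Hilbert polynomial of $F$, and $\Quot$ the relative Quot scheme of quotients of $G\oplus F$ with Hilbert polynomial $P$. For $m\gg0$ it has a tautological bundle $\cV_m$ of rank $P(m)$, which embeds it in a Grassmann bundle. Let $\overline M$ be the stack of two-pointed genus zero stable maps to the fibres of $\Quot$ which send $p_0,p_\infty$ to the quotients $G,F$, and on which $\deg\cV_m=P(m)$ for all $m\gg0$. It is proper over $T$, with projective coarse space \cite{fp}. We claim that $\Coll(G,F)=\overline M$.

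For a family of collineations, (a) gives $R\pr_*\cG\cong G\oplus F$, and (b) then gives a map $C\to\Quot$. Its degree is as required, since $\chi(\cV_m(-p_0-p_\infty))=0$. Condition (c) says that no component is contracted.

Conversely, take a point of $\overline M$ and let $\cG$ be the pull-back of the universal quotient. The bundle $\cV_m$ is globally generated on a tree of rational curves, so $h^1(\cV_m)=0$ and $h^0(\cV_m)=2P(m)$. Sections coming from $G\oplus F$ show that $H^0(\cV_m)\to\cV_m|_{p_0}\oplus\cV_m|_{p_\infty}$ is onto. It is therefore bijective, and
\begin{equation}\label{acyclic}
H^*(C,\cV_m(-p_0-p_\infty))=0\qquad(m\gg0).
\end{equation}
This proves (a), and (b) follows. An unmarked tail of $C$ would have positive degree, so it would carry a section vanishing at its node. Extending that section by zero contradicts \eqref{acyclic}. So $C$ is a chain, and stability gives (c). The two constructions are mutually inverse, also in families.

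The same argument excludes sections on $C_i$ vanishing at both special points. Hence $\cV_m|_{C_i}\cong\cO^{a_i}\oplus\cO(1)^{b_i}$ with $b_i>0$. By global generation, every section on $C_i$ extends to $C$. So each $C_i$ is embedded in the Grassmannian, and the stable map has no automorphisms. This proves (1).

(2) Since sections extend, $H^0(\delta(m))$ has rank $b_i$ for the last component $C_i$. This rank is positive. As $\sum b_i=P(m)$, it equals $P(m)$ only if $C$ is irreducible. On $\PP^1$, condition (a) says that $\cG(-1)$ is pulled back from $Y$, which gives the last assertion.

(3) Put $N=P(m)$. The space $\Coll(\CC^N,\CC^N)$, defined as above with $Y$ a point, is open in the stack of bundles on chains framed at the marked points. That stack is smooth over the smooth stack of chains. So $\Coll(\CC^N,\CC^N)$ is smooth and projective, with $PGL_N$ as a dense open subset. Hence scalars act trivially on it, and it has a $PGL_N\times PGL_N$-linearized ample line bundle. Through the Grassmann embedding, $\Coll(G,F)$ is closed in a bundle with this fibre and structure group. Both claims follow.
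\end{proof}

\begin{remark}\label{points}
Put $\delta_1=\delta$. Then $\ker\delta_1$ consists of the sections of $\cG$ which vanish on the last component. Differentiating them at the node gives $\delta_2:\ker\delta_1\to\coker\delta_1$, and so on along the chain. Applying $H^0(\,\cdot\,(m))$ yields the classical description of complete collineations \cite{tha}. So the $\delta_i$ are non-zero, the last is an isomorphism, and they determine the collineation.
\end{remark}

\subsection{The rank zero case}
If $c$ has positive rank, each $E\in\M_X$ is torsion-free, and the $E|_Y$ form a flat family of sheaves. In rank zero, $G=E|_Y$ may have cohomology in degree $-1$.

Fix $m\gg0$ and put $J=H^0(E(m))\otimes\cO_Y(-m)$. The map $J\to H^0(G)$ is surjective and not injective. The fibre $S$ of $J\to G$ is the restriction of a torsion-free sheaf on $X$. So the $S$ form a flat family of sheaves, with non-zero maps $S\to J$.

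\begin{definition}\label{flat}
A \emph{flattening} of $G$ is a chain $C$, a non-zero vector $\nu\in T_{p_\infty}C$, and a perfect complex $\cG$ on $Y\times C$ with $\cG_0=G$, such that

(a) $R\pr_*\cG(-p_0)=0$, so that $J\to G$ extends uniquely to $\pr^*J\to\cG$;

(b) $\cG_\infty$ is a sheaf;

(c) if $\cS$ is the fibre of $\pr^*J\to\cG$, then $\cS(p_\infty)$ is a complete collineation.
\end{definition}

\begin{lemma}\label{flatlemma}
The notion of flattening is open and does not depend on $J$. Pairs of a sheaf $E\in\M_X$ and a flattening of $E|_Y$ form a $\Gm$-gerbe over a scheme $\M'_X$. The morphism $\M_X'\to\M_X$ is projective, and is an isomorphism where $E|_Y$ is a sheaf.
\end{lemma}

\begin{proof}
Openness is clear. Condition (a) is equivalent to $R\pr_*\cS(-p_0)=0$. As $\omega_C\cong\cO(-p_0-p_\infty)$, Serre duality then gives $R\mathrm{Hom}(\cS,\pr^*J(-p_\infty))=0$. So maps $\cS\to\pr^*J$ correspond bijectively to maps $S'\to J$, where $S'=\cS_\infty$. Therefore a flattening is the same as

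(i) a quotient $J/S'$ of $J$ with Chern character $c|_Y$, such that $S\to J$ factors through a map $\delta_0:S\to S'$, together with

(ii) a complete collineation from $S$ to $S'$ and a vector $\nu$ with $\delta(\nu)=\delta_0$.

\noindent The data (i) form a closed subscheme of the relative Quot scheme of $J$. Both $\delta$ and $\delta_0$ are non-zero at every point. So the data (ii) form the closed subscheme of $\Coll(S,S')$ on which $\delta$ is proportional to $\delta_0$. Projectivity and descent follow from Lemma \ref{proj}. If $G$ is a sheaf, then $G\to J/S'$ is a surjection between sheaves with equal Hilbert polynomials. Hence $\delta_0$ is an isomorphism, and the only flattening is $G\boxtimes\cO_{\PP^1}$.

To compare two bundles $J,J'$, we compare each with $J\oplus J'$. Over an affine open subset of $Y$, the map $J'\to G$ factors through $J$. There, passing from $J$ to $J\oplus J'$ adds a summand $\pr^*J'(p_\infty)$ to $\cS(p_\infty)$. This affects neither flatness nor the conditions of Definition \ref{coll}, except possibly (c) on the last component. That condition is automatic, because $\delta_0\ne0$.
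\end{proof}

\subsection{The Lagrangian structure}
Let $\mathfrak A$ be the stack of chains with a non-zero vector $\nu\in T_{p_\infty}C$. It is smooth, and irreducible chains form a dense open substack isomorphic to $\mathrm{Spec}\,\CC$. Let $\bH\to\mathfrak A$ be the derived stack of perfect complexes on $Y\times C$. The divisor $Y\times\{p_0,p_\infty\}$ is anti-canonical in $Y\times C$, with opposite residues on its two components. So $\cG\mapsto(\cG_0,\cG_\infty)$ makes $\bH$ a Lagrangian correspondence from $\bP$ to $\bP$, relative to $\mathfrak A$. The next lemma removes the base.

\begin{lemma}\label{absolute}
Let $\fB$ be a smooth Artin stack with a dense open substack $\mathrm{Spec}\,\CC$, and let $\bL_0\to\bM_Y\times\fB$ be Lagrangian relative to $\fB$. Then there is a canonical Lagrangian $\bL\to\bM_Y$ with the same truncation and virtual dimension as $\bL_0$, which equals $\bL_0$ over the open point.
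\end{lemma}

\begin{proof}
Let $\DR$ be the Hodge-completed de Rham complex, with filtration $F^\bullet$. The symplectic form is the boundary of a canonical $0$-cocycle $\sigma$ of $\DR(\bM_Y)/F^2$, normalized so that its underlying function is nilpotent \cite[\S5]{bbj}. The isotropic structure lifts the pull-back of $\sigma$ to a $0$-cocycle $w$ of $\DR(\bL_0/\fB)$.

Embed a small smooth chart of $\bL_0$ in an affine scheme $P$ smooth over $\fB$. Its de Rham complex is computed by the formal completion of $\Omega^\bullet_{P/\fB}$ along the chart \cite{bhatt}, so it has no negative cohomology. The map of vector bundles $\Omega_P\to\Omega_{P/\fB}$ is an isomorphism on a dense open set. It is thus injective, and remains so after completion. Hence $H^0$ consists of locally constant functions. As $w$ has nilpotent underlying function, it has a unique null-homotopy. So the isotropic structure comes from a null-homotopy of $\sigma$ in $\DR(\bL_0/\fB)/F^2$.

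Now use the fibre sequence
\[R\Gamma(\bL_0,\LL_{\fB}[-1])\to\DR(\bL_0)/F^2\to\DR(\bL_0/\fB)/F^2 .\]
The null-homotopy gives a morphism $\mu:\bL_0\to T^*[-1]\fB$ and identifies the pull-back of $\sigma$ with that of the Liouville form. This is the moment map of \cite{park}. The five lemma, applied to the tangent triangles over $\fB$, shows that $\bL_0$ is a Lagrangian correspondence from $T^*[-1]\fB$ to $\bM_Y$. Let $\bL$ be its composition with the zero section. Since $\LL_\fB[-1]$ lies in degrees $1,2$, the zero section is an isomorphism on truncations. Both $\fB$ and $T^*[-1]\fB$ have virtual dimension $0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In positive rank, put $\M'_X=\M_X$ and $\fB=\mathfrak A$, and let
\[\bL_0\subset\bM_X\times_\bP\bH\times_\bP\bM_Y\]
be the open substack where $\cG$ is a complete collineation. In rank zero, put $\fB=\mathfrak A^2$, and let
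\[\bL_0\subset\bM_X\times_\bP\bH\times_\bP\bH\times_\bP\bM_Y\]
be the open substack where the first complex is a flattening and the second is a complete collineation. In both cases $\bL_0\to\bM_Y\times\fB$ is Lagrangian relative to $\fB$. Lemma \ref{absolute} gives a Lagrangian $\bL\to\bM_Y$.

Forget the vector $\nu$ of the collineation. By Lemmas \ref{proj} and \ref{flatlemma}, $t_0\bL$ becomes a $\Gm^2$-gerbe over a scheme $\M_{X,Y}$ which is projective over $\M'_X\times\M_Y$. Since $\delta\ne0$, a pair of scalars $(t_1,t_2)$ acts on $\nu$ by $(t_1/t_2)^{\pm1}$. Restoring $\nu$ therefore cuts the inertia down to the diagonal $\Gm$, and
\begin{equation}\label{gerbe}
t_0\bL=\M_{X,Y}\times_{\M_Y}t_0\bM_Y .
\end{equation}
This proves (2). Over $\M_X^\circ$, the map $\delta$ is a non-zero map between stable sheaves with the same Hilbert polynomial. It is an isomorphism, so Lemma \ref{proj}(2) gives (1).
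\end{proof}

We record two more properties of $\bL$. Over $\M_X^\circ$, the complexes $R\mathcal End(\cG)$ are pulled back from $Y$ to $Y\times\PP^1$. So there $\bL=\bM_X$, and $\theta$ is Serre duality on $X$.

Secondly, $\bL$ has virtual dimension $-\chi(E,E)$. Indeed, the Euler form of $Y$ is skew, so $\bP$ has virtual dimension $0$, and Riemann-Roch on $C$ gives
\[\chi(\cG,\cG)=2\chi_Y\big(\cG_0,R\pr_*\cG(-p_0)\big).\]
The second argument is zero for a flattening, and is $\cG_\infty$ for a collineation. In both cases $\chi(\cG,\cG)=0$.

\section{Relative $DT_4$ invariants for stable sheaves}

\subsection{Definition of the virtual cycle}
Write $L=\M_{X,Y}$ and $M=\M_Y$. We work in the analytic category. We write $\cN_{Z/S}=I_{Z/S}/I^2_{Z/S}$ for a conormal sheaf, and $\LL^{tr}=\tau_{\ge-1}\LL$.

\begin{definition}
A \emph{frame} $(Z,V,R)$ consists of smooth morphisms $\rho:Z\to L$ and $\pi:R\to M$, a closed embedding $Z\subset R$ over $M$, and a closed embedding of $Z$ in a manifold $V$. It is \emph{global} if $Z$ is an affine scheme and $\rho$ is a torsor under a vector bundle.

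A \emph{chart} with this frame is a critical chart $(W,f)$ for $R$, containing $V$ as a closed submanifold, such that $f|_V=0$ and $V\cap R=Z$ as analytic spaces. Only germs along $Z$ matter.
\end{definition}

A frame gives vector bundles $A=T_\pi|_Z/T_\rho$ and $\Omega=\ker(\Omega_V|_Z\to\Omega_\rho)$ on $Z$, and
\[\rho^*\LL^{tr}_L=[\cN_{Z/V}\to\Omega],\qquad\rho^*\LL^{tr}_{L/M}=[\cN_{Z/R}\to A^*].\]
A chart gives the normal bundle $B=N_{V/W}|_Z$ and two surjections
\[\phi_1:B\to\cN_{Z/V},\quad b\mapsto b(f),\qquad\qquad\psi_1:B^*\to\cN_{Z/R},\]
the second being restriction of $I_V$ to $R$. Composing them with the differentials, we get
\[\EE_W=[A\to B\to\Omega]\quad\text{in degrees }-2,-1,0.\]
A vector field extending a section of $T_\pi$ sends $f$ into $I_R^2$. A vector field tangent to $V$ sends $f$ into $I_V\cap I_R$. So $\EE_W$ is a complex, and $\phi_1$, $\psi_1$ define chain maps $\EE_W\to\rho^*\LL^{tr}_L$ and $\EE_W^\vee[2]\to\rho^*\LL^{tr}_{L/M}$. These are bijective on $H^0$ and surjective on $H^{-1}$.

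For $z\in Z$, the form $-\Hess_zf$ vanishes on $T_zV$, and induces a quadratic form $q_z$ on $H^{-1}(\EE_W|_z)$. Linear algebra gives
\begin{equation}\label{rank}
\rk\Hess_zf=2\rk(B_z\to\Omega_z)+\rk q_z .
\end{equation}

The Lagrangian $\bL$ provides data of the same kind on $L$. Let $\EE$ be the fibre of
\[\LL_\bL|_{t_0\bL}\to\LL_{t_0\bL/L}=\cO[-1].\]
Scalars act trivially on it, so it descends to a perfect complex on $L$. It has rank $n=1-\chi(E,E)$ and a natural map $\phi:\EE\to\LL_L^{tr}$. By \eqref{gerbe} we have a map $\mathbb T_\bL[2]\cong\LL_{\bL/\bM_Y}\to\LL^{tr}_{L/M}$. For degree reasons it factors uniquely through a map $\psi:\EE^\vee[2]\to\LL^{tr}_{L/M}$. Finally, $\LL_\bL\to\LL_{\bL/\bM_Y}\cong\mathbb T_\bL[2]$ induces a form $q_x$ on $H^{-1}(\EE|_x)$ for each $x\in L$.

We call a chart \emph{compatible} if it is given an isomorphism $\EE_W\cong\rho^*\EE$ in the derived category under which its data become $(\phi,\psi,q)$.

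\begin{lemma}\label{local}
$L$ is covered by finitely many compatible charts.
\end{lemma}

\begin{proof}
Take $\mathbf U$ as in Theorem \ref{darboux}. Then $\bL_U=\bL\times_{\bM_Y}\mathbf U$ is Lagrangian in $\mathbf{Crit}(\Phi)$. By \eqref{gerbe}, its truncation is a scheme \'etale over $L$. The map $\LL_\bL\to\LL_{\bL_U}$ identifies $\EE$ with $\LL_{\bL_U}$. By the construction of the composite Lagrangian, $(\phi,\psi,q)$ are the corresponding data of $\bL_U$. In the local model of Theorem \ref{nbhd}, put $W=\Tot(B)$ and
\[f(b)=\langle b,s\rangle-\tfrac12\langle b,b\rangle=\Phi-\tfrac12\langle b-s,b-s\rangle .\]
This function vanishes on $V$. Its critical locus is the graph of $s$ over $V\times_{U_0}\mathrm{Crit}(\Phi)$, which is smooth over $M$ and meets $V$ in the zero scheme of $s$. So we have a chart. It has $\phi_1=\langle s,\cdot\rangle$, $\psi_1=s$ and $q=\langle\,,\rangle$, as in Theorem \ref{nbhd}. These charts are algebraic, so finitely many suffice.
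\end{proof}

Given a chart, let $e$ be the codimension of $V$ in $W$. Since $V\subset\{\re f\le0\}$, the Thom class of $V$ gives a map
\[\Lambda_V[-2e]=R\Gamma_V\Lambda_W\to R\Gamma_{\{\re f\le0\}}\Lambda_W .\]
Restricting it to $R$, we get $\Lambda_Z[\dim W-2e]\to\mathcal{PV}_{W,f}$. Suppose that $\Lambda=\ZZ_2$, or that $Q_W|_Z$ is trivialized. Let $d$, $k$ be the relative dimensions of $\pi$, $\rho$. Then $n=\rk\EE_W=\dim W-2e+d-2k$. Using Theorem \ref{perv}, adjunction, $\pi^!=\pi^*[2d]$ and $\rho^!=\rho^*[2k]$, we obtain a class
\[\kappa_W\in\mathbb H^{-n}(Z,\rho^*r^!\cP).\]
For a global frame, $\rho^*$ is an isomorphism on hypercohomology.

\begin{theorem}\label{charts}
A compatible chart with a global frame exists. The class $[L]^{vir}\in\mathbb H^{-n}(L,r^!\cP)$ defined by $\rho^*[L]^{vir}=\kappa_W$ does not depend on the chart (for $\Lambda=\ZZ$, up to a sign on each connected component).
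\end{theorem}

The proof is in Section \ref{appA}. Together with Proposition \ref{oriprop}, it gives the existence statement in Theorem \ref{thmB}. If $\M_X$ is projective, then $r$ is proper, and the counit $r_*r^!\cP\to\cP$ defines the invariants in (1). If $M$ is smooth of dimension $m$, then $\cP=\Lambda[m]$ and $r^!\cP[m]$ is the dualizing complex of $L$. This gives (2).

\subsection{Comparison with Cases I-III}
Suppose that $M$ is smooth along $r(L)$, and take a chart as in Theorem \ref{charts}. Then $\Hess f$ is non-degenerate on $N=N_{R/W}$. Choose a real submanifold $W_+\supset R$ in which the normal bundle of $R$ is a real form $N_+$ of $N$ with $\Hess f>0$. Near $R$ we have $W_+\cap\{\re f\le0\}=R$. The identification of $\mathcal{PV}_{W,f}$ with a shifted local system is given by restriction to $W_+$ and the Thom isomorphism of $N_+$. Hence, up to sign,
\begin{equation}\label{real}
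\kappa_W=[V]\cdot[W_+]\in H_*^{BM}(Z).
\end{equation}

\begin{proposition}\label{euler}
If $L$ is also smooth, then $Ob^{red}=H^{-1}(\EE)/\ker q$ is an orthogonal bundle, and $[L]^{vir}$ is Poincar\'e dual to the Euler class of its real form.
\end{proposition}

\begin{proof}
We have $T_V\cap T_R=T_Z$, so $I=T_V|_Z/T_Z$ is an isotropic subbundle of $N|_Z$. By the definition of $q$, we have $I^\perp/I=\rho^*Ob^{red}$. Since $I\cap N_+=0$, the intersection \eqref{real} is clean, with excess bundle $N/(I+N_+)$. Choose $N_+$ compatibly with a smooth splitting $N\cong(I\oplus I^*)\oplus I^\perp/I$. The excess bundle is then isomorphic to the real form of $I^\perp/I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
By Theorem \ref{thmA}(1), $L=\M_X$. The form $q$ at $E$ is the natural map $\Ext^2(E,E\otimes K_X)\to\Ext^2(E,E)$. Hence
\[Ob^{red}|_E\cong\ker\big(\Ext^2_X(E,E)\to\Ext^2_Y(E|_Y,E|_Y)\big).\]
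This is the orthogonal bundle used in \cite{cl} in \textbf{Cases II, III}, so Proposition \ref{euler} applies.

In \textbf{Case I} we may assume that $M$ is a point. Then $\EE$ is the self-dual obstruction theory of a $(-2)$-shifted symplectic scheme, and the cycle of \cite{cl} is the Borisov-Joyce class. Take a global frame with $R=V$, and present $\rho^*\EE$ as in Step 1 of Section \ref{appA}. Represent the self-duality by a chain map which is the identity on the outer terms, and symmetrize it. This gives a non-degenerate form $\langle\,,\rangle$ on $B$.

Extend $B$ and the form to $V$, and write $\phi_1=\langle s,\cdot\rangle$ for a section $s$. The cone $C_{Z/V}\subset B$ is isotropic \cite[\S4]{ot1}, which means that $\langle s,s\rangle\in I_Z^3$. The components of $s$ generate $I_Z$. So we can change the form away from $Z$ to make $\langle s,s\rangle=0$. Then $f=-\frac12\langle b-s,b-s\rangle$ on $\Tot(B)$ is a compatible chart. By \eqref{real}, $\kappa_W$ is the Euler class of $B_{\mathbb R}$ localized by $\re s$. Letting the graph of $ts$ tend to the cone as $t\to\infty$, we find $\kappa_W=\pm[C_{Z/V}]\cdot[iB_{\mathbb R}]$.

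By \cite{ot2}, after inverting $2$ this is the localized square root Euler class which defines the Oh-Thomas cycle, and that cycle equals the Borisov-Joyce class. The Oh-Thomas construction is independent of the self-dual resolution and commutes with $\rho^*$. This finishes the proof.
\end{proof}

\section{Examples}

\begin{example}(Lines and a generic quintic)

Let $X=\PP^4$, let $Y$ be a generic quintic, and let $\M_X=Gr(2,5)$ parametrize ideal sheaves of lines. Then $\M_Y=\mathrm{Hilb}^5(Y)$, and $\M_X\setminus\M_X^\circ$ consists of the $2875$ lines $\ell\subset Y$. For such a line,
\[0\to\cO_\ell(-5)\to I_\ell|_Y\to I_{\ell/Y}\to0\]
is exact. A non-zero map $\delta_1:I_\ell|_Y\to I_D$ exists exactly when $D\subset\ell$, and is then unique up to a scalar. Its kernel and cokernel are both $\cO_\ell(-5)$, so $\delta_2$ is an isomorphism. By Remark \ref{points}, there is at most one point of $\M_{X,Y}$ over each pair $(\ell,D)$. All these pairs lie in the closure of the graph of restriction, which is the blow-up of $Gr(2,5)$ at the $2875$ points. So $\M_{X,Y}$ is homeomorphic to this blow-up. In particular it is simply connected, and a relative orientation exists.

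The subschemes $D$ are curvilinear, so $\M_Y$ is smooth along the image, with $m=15$. Also $n=-3$. The cycle lies in the top homology $H_{12}$, and can be computed on an affine open subset of $\M_X^\circ$. By Proposition \ref{euler} it is the fundamental class, up to sign. This agrees with the answer obtained in \cite{cl} from expanded pairs.
\end{example}

\begin{example}(Gluing needs unstable sheaves on $Y$)\label{nogluing}

Let $X_t\subset\PP^1\times\PP^4$ be a generic hypersurface of bidegree $(2,5)$, and let $c=ch(\cO(-1,1)\oplus\cO(1,0))$. By Li-Qin \cite{lq}, for a suitable polarization the semi-stable sheaves of class $c$ are the non-split extensions of $\cO(1,0)$ by $\cO(-1,1)$. The bundle $\cO_{X_t}(-2,1)$ has only first cohomology, of dimension $5$. So the moduli space is $\PP^4$, the groups $\Ext^2(E,E)$ vanish, and the $DT_4$ cycle is $\pm[\PP^4]$.

Now degenerate $\PP^1$ to a nodal conic. Then $X_t$ degenerates to $X_+\cup_YX_-$, where $X_\pm$ have bidegree $(1,5)$ and $Y$ is a quintic, anti-canonical in both and with trivial normal bundle. The class $c|_Y=ch(\cO_Y(1)\oplus\cO_Y)$ violates the Bogomolov inequality, so $\M_Y$ is empty. Thus the $DT_4$ invariants of $X_t$ are not given by any pairing on $\mathbb H^*(\M_Y,\cP)$.
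\end{example}

\section{Appendix on the existence and uniqueness of charts}\label{appA}
We prove Theorem \ref{charts}. We may assume that $L$ is connected. Global frames exist by Jouanolou's device \cite{jou}. Indeed, choose vector bundle torsors $L'\to L$ and $M'\to M$ with affine total spaces, and take $Z=L'\times_MM'$, $V=\CC^N$ and $R=M'\times\CC^N$.

A closed Stein subspace $Z\subset S$ has a basis of Stein neighbourhoods \cite{siu}. We use the following standard consequences \cite[Chapter 3]{fo}, shrinking $S$ around $Z$ without comment. Vector bundles, their isomorphisms, and maps to manifolds extend from $Z$ to $S$. A smooth morphism to $S$ with a section over $Z$ is, near that section, a vector bundle near its zero section.

In Steps 1-3 we fix a frame with $Z$ Stein.

\medskip\noindent\textbf{Step 1: the bundle $B$}. A \emph{presentation} is a vector bundle $B$ on $Z$ with surjections $\phi_1:B\to\cN_{Z/V}$ and $\psi_1:B^*\to\cN_{Z/R}$, together with an isomorphism of the resulting complex $[A\to B\to\Omega]$ with $\rho^*\EE$ under which they represent $\phi$ and $\psi$. We claim that a presentation exists and is unique up to isomorphism.

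By Lemma \ref{local}, $\EE$ has amplitude $[-2,0]$, and $\phi,\psi$ are bijective on $H^0$ and surjective on $H^{-1}$. Vector bundles on $Z$ are projective. So the surjections from $\Omega$ and $A^*$ onto $H^0$ lift to maps $\Omega\to\rho^*\EE$ and $\rho^*\EE\to A[2]$. The second factors through the cone of the first. The fibre of the induced map has amplitude $[-1,-1]$, and we call it $B[1]$. Thus $\rho^*\EE\cong[A\to B\to\Omega]$. After homotopies, $\phi$ and $\psi$ are chain maps equal to the identity on $\Omega$ and $A^*$. Their components $\phi_1,\psi_1$ are then surjective.

Given two presentations, represent the isomorphism between their complexes by a chain map $u$. After homotopies, $u$ is the identity on $A$ and $\Omega$, so $u:B\to B'$ is an isomorphism. Then $\phi_1'u-\phi_1=h\,d$, where $d:B\to\Omega$ is the differential and $h$ maps $\Omega$ to $H^{-1}(\rho^*\LL_L^{tr})$. Lift $h$ to $\tilde h:\Omega\to\ker(B'\to\Omega)$, and replace $u$ by the homotopic map $u-\tilde hd$. Now $\phi'_1u=\phi_1$, while $\psi_1u^*$ is unchanged because $\psi_1d^*=0$. The dual correction gives $\psi_1u^*=\psi_1'$.

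\medskip\noindent\textbf{Step 2: the manifold $W$}. We claim that there is a manifold $W\supset V,R$ with $V\cap R=Z$ which induces $(B,\psi_1)$, and that its germ along $Z$ is unique up to isomorphism.

Extend $B$ to $V$, and extend the embedding $Z\subset V$ to a map $x:R\to V$. Lift $\psi_1$ to a section $y$ of $x^*B\otimes I_{Z/R}$. Its components generate $I_{Z/R}$. So $(x,y):R\to\Tot(B)$ is an embedding near $Z$, and meets $V$ in $Z$. This proves existence.

Let $W'$ be any solution. The identity of $V$ and the map $x$ glue to a map $V\cup R\to V$, which extends to $x':W'\to V$. On $W'$, the map
\[I_V\longrightarrow I_{Z/R}\times_{\cN_{Z/R}}(I_V/I_VI_Z)\]
is surjective, since $I_VI_Z$ maps onto $I_{Z/R}^2$. So there is a section $y'$ of $x'^*B\otimes I_V$ which restricts to $y$ on $R$ and induces the given identification $N_{V/W'}|_Z=B$. Then $(x',y'):W'\to\Tot(B)$ is an isomorphism near $Z$, and is the identity on $V$ and $R$.

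\medskip\noindent\textbf{Step 3: the function $f$}. Call a function $f$ on an open subset of $W$ \emph{good} if
\[f+I_R^2=\pi^*\sigma,\qquad f|_V=0,\qquad f\text{ induces }\phi_1\text{ and }q.\]
Where good functions exist, they form a torsor under an ideal $\mathcal J$. This ideal consists of the elements of $I_R^2\cap(I_V^2+I_VI_Z^2)$ whose Hessian vanishes on the reduced cone $\Gamma=\ker(T_W|_Z\to B\to\Omega)$. It is coherent, being the kernel of an $\cO_W$-linear map from a coherent ideal to the direct image of $\cO_{\PP\Gamma}(2)$.

Suppose that a good $f_0$ has Jacobian ideal $I_R$ near $z\in Z$. We show that every good $f$ does. Locally $f-f_0=\beta(df_0,df_0)$ for a symmetric tensor $\beta$. Hence
\begin{equation}\label{xi}
df=(1+\Xi)\,df_0,\qquad\Xi(z)=2H\beta,\qquad\Hess_zf=(1+\Xi(z))H,
\end{equation}
where $H=\Hess_zf_0$. By \eqref{rank}, the two Hessians have the same rank. So $1+\Xi(z)$ is injective on the image of $H$, which contains the image of $\Xi(z)$. Therefore $1+\Xi(z)$ is invertible, and $f$ has Jacobian ideal $I_R$.

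\medskip\noindent\textbf{Step 4: two operations on charts}.

(P) Let $g:W'\to W$ be a submersion, and $V'\subset g^{-1}(V)$ a closed submanifold which is submersive over $V$. Take $f'=fg$. Then $R'=g^{-1}(R)$ and $Z'=V'\times_VZ$.

(S) For a vector bundle $N$ on $W$, take $W'=\Tot(N\oplus N^*)$ and $V'=\Tot(N|_V)$, and let $f'$ be the sum of $f$ and the duality pairing. Then $R'=R$ and $Z'=Z$.

Both operations change $\EE_W$ only by pull-back and an acyclic complex, and they preserve compatibility. They also preserve $\kappa_W$, up to pull-back and sign. For (P), the Thom class of $V'$ is the pull-back of that of $V$, multiplied by the Thom class of $V'\subset g^{-1}(V)$. The second factor is exactly the purity isomorphism for the embedding $Z'\subset g^{-1}(Z)$ of smooth $Z$-spaces.

For (S), pull-back to $\Tot(N)$ followed by the Gysin map defines $\mathcal{PV}_{W,f}\to\mathcal{PV}_{W',f'}$, and this takes $\kappa_W$ to $\kappa_{W'}$. Locally it is the Thom-Sebastiani product with the class of $\{\eta=0\}$ in the vanishing cohomology of $\sum\xi_i\eta_i$. That class is a generator, since $\{\eta=0\}$ meets $\{\eta=\bar\xi\}$ transversally in one point. So the map agrees up to sign with the identification of Theorem \ref{perv}.

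\medskip\noindent\textbf{Step 5: existence}. Over a given point of $L$, the germ of a frame is determined up to isomorphism by the three numbers $k$, $\rk A$ and $\rk\Omega$. The operations (P) and (S) raise these independently. Choose a global frame for which all three numbers are at least as large as for the charts of Lemma \ref{local}. Construct $W$ by Steps 1 and 2.

Near each $z\in Z$, our frame is the frame of a compatible chart. By the uniqueness in Steps 1 and 2, there is a good function near $z$ with Jacobian ideal $I_R$. Take $W$ to be a Stein neighbourhood of $Z$ covered by the domains of these functions. Since $H^1(W,\mathcal J)=0$, there is a good function on all of $W$. By Step 3 it defines a compatible chart.

\medskip\noindent\textbf{Step 6: independence of the chart}. Take two compatible charts with global frames $(Z_i,V_i,R_i)$, $i=0,1$. The product $Z_0\times_LZ_1$ is a vector bundle over each $Z_i$. Extending it to $W_i$ and applying (P), we may assume $Z_0=Z_1=Z$. Near $Z$, the spaces $V_0\times V_1$ and $R_0\times_MR_1$ are vector bundles over $V_i$ and $R_i$, with $Z$ in the zero sections. Applying (S) and (P), we may assume that the two frames coincide. By Steps 1 and 2, the charts are then given by two good functions $f_0,f_1$ on the same $W$.

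Each $f_\lambda=(1-\lambda)f_0+\lambda f_1$, $\lambda\in\CC$, is good. By Step 3, the partial derivatives of $F=f_\lambda$ along $W$ generate $I_R$ near $Z\times\CC$. Also $\partial_\lambda F\in I_R^2$. So $(W\times\CC,F)$ is a chart with frame $(Z\times\CC,V\times\CC,R\times\CC)$.

Locally we can write $\partial_\lambda F=\zeta(F)$, where $\zeta$ is a vector field along $W$ with coefficients in $I_R$. The flow of $\partial_\lambda-\zeta$ preserves $F$, and acts by translation on $R\times\CC$. So near a point of the slice $W\times\{\lambda\}$, the function $F$ is the pull-back of $f_\lambda$ by a submersion which is the identity on the slice and the projection on $R\times\CC$. Therefore the isomorphism of Theorem \ref{perv} for $F$ restricts, up to sign, to the one for $f_\lambda$. The Thom class of $V\times\CC$ restricts to that of $V$. Hence the class of $F$ restricts on $Z\times\{\lambda\}$ to the class of $f_\lambda$, up to sign. By homotopy invariance, the classes of $f_0$ and $f_1$ agree up to sign. \qed

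\section{Appendix on orientations and disconnected divisors}
Taking determinants in the triangle $r^*\LL_{\bM_Y}\to\LL_\bL\to\mathbb T_\bL[2]$ gives an isomorphism
\[\alpha:(\det\EE)^{\otimes2}\cong r^*K_M\quad\text{on }L^{red}.\]

\begin{definition}\label{ori}
A \emph{relative orientation} of $r$ is a square root $K_M^{1/2}$ together with an isomorphism $\det\EE\cong r^*K_M^{1/2}$ on $L^{red}$ whose square is $\alpha$.
\end{definition}

For admissible $\M_X$ this is the notion used in \cite{cl}.

\begin{proposition}\label{oriprop}
If $r$ has a relative orientation, then $Q_W|_Z$ is trivial for every compatible chart.
\end{proposition}

\begin{proof}
We have $\det\EE_W=(K_W\otimes\det T_\pi)|_Z$. So \eqref{joyceiso} is an isomorphism $\alpha_W$ between the same line bundles as $\rho^*\alpha$, and $Q_W|_Z$ is its cover of square roots. It suffices to show that $\alpha_W/\rho^*\alpha$ is locally constant.

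For the charts of Lemma \ref{local}, $\det\EE=K_{U_0}\otimes\det B^*$. Up to constants, both isomorphisms are then given by the discriminant of $\langle\,,\rangle$. The operations (P) and (S) change $\alpha_W$ by constants. By Steps 1 and 2, it remains to compare two good functions $f_0,f$ on one $W$. By \eqref{xi}, their isomorphisms differ at $z$ by $\det(1+\Xi(z))^{\pm1}$. Step 3 applies to $(1-\lambda)f_0+\lambda f$ for every $\lambda\in\CC$. So the polynomial $\det(1+\lambda\Xi(z))$ has no zeros, and is identically $1$.
\end{proof}

\begin{remark}\label{disconnected}
Suppose that $Y$ has $j$ components, and let $\M_Y$ be the product of their moduli spaces of stable sheaves. We make the constructions of Section 3 on each component, with separate chains. Theorem \ref{thmA} then holds with the same proof, except that $t_0\bL$ is now a torsor over the right side of \eqref{gerbe}, under the torus $\Gm^j/\Gm$.

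Let $\mathfrak t$ be the Lie algebra of this torus. The vertical cotangent bundle of the torsor gives a map $\EE^\vee[2]\to\mathfrak t^*\otimes\cO$. We replace $\EE^\vee[2]$ by the fibre of this map, which maps naturally to $\LL^{tr}_{L/M}$. Lemma \ref{local} still holds, with $\rho$ of relative dimension $j-1$ and $T_\rho=\mathfrak t\otimes\cO$. The construction of the cycle is unchanged, and $n=2-j-\chi(E,E)$.
\end{remark}

\end{document}
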